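\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\lr}{\leftrightarrow}

\title{Binomial Ideals with High Regularity and Long Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct commutative Thue systems on $n$ letters, and with them binomial ideals, whose derivations and first syzygies reach degree $k^{3^{n/3-o(n)}}$, where $k$ is the generating degree. This improves Yap's bound $k^{2^{n/2-o(n)}}$ for the word problem in commutative semigroups. We also show that the new rate is exact for systems whose counters are controlled by nested conservation laws.
\end{abstract}

\maketitle

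\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over any field, and let $J\subseteq S$ be a homogeneous ideal generated in degrees at most $k$. Write $t_i(J)$ for the largest degree of a minimal $i$th syzygy of $J$. The \textbf{\emph{Castelnuovo--Mumford regularity}} of $J$ is $\reg J=\max_i(t_i(J)-i)$. It is at most $(2k)^{2^{n-2}}$, by work of Galligo and Giusti (see \cite{BM}) and of Caviglia and Sbarra \cite{CS}.

The classical examples with doubly exponential regularity come from a combinatorial problem. A \textbf{\emph{commutative Thue system}} is a finite set of rules $u_i\lr v_i$, where $u_i,v_i$ are monomials, or words, in finitely many letters. A \textbf{\emph{derivation}} is a sequence of words in which each step replaces $wu_i$ by $wv_i$, or conversely. Its \textbf{\emph{height}} is the largest degree of a word in it. We write $u\sim v$ if a derivation joins $u$ to $v$. This happens exactly when $u-v$ lies in the ideal generated by the binomials $u_i-v_i$.

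Mayr and Meyer \cite{MM}, following Lipton \cite{L}, found short equivalent words all of whose derivations have doubly exponential height. Their construction spends ten letters to square the height. Bayer and Stillman \cite{BS} deduced lower bounds for syzygies and regularity. Yap \cite{Y} reduced the cost of a squaring to two letters, asymptotically, which gives height $k^{2^{n/2-o(n)}}$. We know of no later improvement of this rate for Thue systems. Simpler ideals, with smaller regularity, were found by Caviglia \cite{C}, Chardin and Fall \cite{CF}, and Ullery \cite{U}.

We show that three letters suffice to cube the height. Six further letters therefore multiply the exponent of $k$ by nine, where repeated squaring multiplies it by eight. The following computation is the source of the gain.

\begin{exmp}\label{ex}
Consider the rules
\[
H\lr Xw^D,\qquad X^DH\lr YH^D .
\]
They conserve the total degree in $H,X,Y$, and they make $X,Y$ the two digits of a counter in base $D$. We have $H^{2D}\sim Y^DH^Dw^{D^3}$. Because the degree is conserved, a word in the class of $H^{2D}$ that is divisible by $Y^DH^D$ contains no further copy of $H$, $X$ or $Y$. The counter can thus be erased when it is full, and used again for a different $w$.
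\end{exmp}

To state how far such constructions can go, we need one more definition. Call an equivalence class $C$ of words \textbf{\emph{layered}} if the letters can be partitioned into blocks $B_1,\dots,B_s$ with the following property: for a word in $C$, the total degree in $B_i$ is determined by the exponents of the letters in $B_1\cup\dots\cup B_{i-1}$. In particular, the degree in $B_1$ is constant on $C$.

\begin{thm}\label{main}
Let $m\ge1$ and $d\ge2$.
\begin{enumerate}
\item There are a commutative Thue system and words $u\sim v$, with layered class, such that every derivation from $u$ to $v$ has height at least $d^{3^m}$. Either of the following can be arranged:
\begin{enumerate}
\item[(a)] there are $3m+3$ letters, and $u$, $v$ and the rules have degree at most $40md+12m^2$;
\item[(b)] there are $3m+O(\sqrt m)$ letters, with an absolute implied constant, and $u$, $v$ and the rules have degree at most $d+6$.
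\end{enumerate}
\item Conversely, consider a system on $n$ letters and a word $u$, where $u$ and the rules have degree at most $k$. If the class of $u$ is layered, then each of its words has degree at most $(k+1)^{3^{n/3}}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Over every field, for $k\ge8$ and large $n$, there is an ideal $J$ in $n$ variables, generated by homogeneous differences of monomials of degree at most $k$, such that
\[
\reg J+1\ \ge\ t_1(J)\ \ge\ (k-6)^{3^{n/3-O(\sqrt n)}} .
\]
In $3m+4$ variables there are such ideals with $t_1(J)\ge c_mk^{3^m}$ for all large $k$, where $c_m>0$.
\end{cor}

These results fall short of determining the worst case. The upper bound in Theorem \ref{main} applies only to layered classes, and we prove no new upper bound for arbitrary Thue systems or arbitrary ideals.

Several ingredients are known. The recursive use of reversible subroutines comes from \cite{L,MM,Y}. The rules in Example \ref{ex} are a homogeneous form of the familiar chain $x_{i+1}=x_i^D$; related chains underlie the examples in \cite{C,CF}. We encode states by monomials of a fixed degree, as Ullery \cite{U} encodes the generators of a module. The passage from derivations to syzygies follows \cite{BS}.

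\section{The General Construction}

A \textbf{\emph{machine}} consists of finitely many letters, finitely many states, and finitely many rules $pu\lr qv$, where $p,q$ are states and $u,v$ are words. A \textbf{\emph{configuration}} is a product $p\mu$ of one state and one word. Derivations and the relation $\sim$ are defined for configurations as for words.

Fix a positive integer $N$. We say that a machine has \textbf{\emph{scale $D$}} and \textbf{\emph{vocabulary $W$}} if $W$ is a set of words of degree at most $2N$ and the rules are divided into two kinds:
\begin{itemize}
\item \emph{short} rules $pu\lr qv$, with $\deg u,\deg v\le N$;
\item \emph{long} rules $p\lr qw^D$, with $w\in W$.
\end{itemize}

Let $M$ have scale $D^3$, vocabulary $W$, and long rules
\[
p_j\lr q_jw_j^{D^3}\qquad(0\le j<\ell),
\]
where $1\le\ell\le N$. We construct a machine $M'$ of scale $D$.

Keep the letters, states and short rules of $M$, and delete its long rules. Add three letters $h,x,y$, and put
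\[
H=h^N,\qquad X=x^N,\qquad Y=y^N,\qquad \tau_j=h^jx^{N-1-j}.
\]
For each $w\in W$ add six states $a_w,b_w,c_w,r_w,s_w,t_w$, which we call the \emph{states of $w$}. Add the long rules
\begin{equation}\label{long}
\begin{gathered}
a_w\lr b_wH^{2D},\qquad c_w\lr b_w(YH)^D,\\
r_w\lr b_ww^D,\qquad s_w\lr b_wX^D,\qquad t_w\lr b_wH^D,
\end{gathered}
\end{equation}
and the short rules
\begin{equation}\label{work}
b_wH\lr r_wX,\qquad s_wH\lr t_wY .
\end{equation}
Finally, for $0\le j<\ell$, add the short rules
\begin{equation}\label{call}
p_j\lr a_{w_j}\tau_j,\qquad q_j\lr c_{w_j}\tau_j .
\end{equation}
The machine $M'$ has $6|W|$ new states and $5|W|$ long rules. Its vocabulary is $W\cup\{H^2,YH,X,H\}$.

The tag $\tau_j$ stores the index of the rule being simulated in the exponent of $h$ modulo $N$. All long rules with the same word can therefore share one set of states, at no cost in letters.

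Call a configuration of $M'$ \emph{old} if it is a configuration of $M$, that is, if its state belongs to $M$ and it does not involve $h,x,y$.

\begin{lem}\label{sim}
\begin{enumerate}
\item Configurations that are equivalent in $M$ are equivalent in $M'$.
\item Consider a derivation in $M'$ that starts at an old configuration. Every term whose state belongs to $M$ is old. After consecutive repetitions are removed, these terms form a derivation in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{long}, each state of $w$ other than $b_w$ abbreviates $b_w$ times a word. To \emph{expand} a configuration is to undo this abbreviation. After expansion the rules \eqref{long} do nothing, and the rules \eqref{work} become
\begin{equation}\label{exp}
b_wH\lr b_wXw^D,\qquad b_wX^DH\lr b_wYH^D .
\end{equation}

(1) Let $w=w_j$. Suppose that $0\le i<D$. Apply the first rule of \eqref{exp} $D$ times to $b_wY^iH^{2D-i}$. This leaves $D-i\ge1$ copies of $H$, so the second rule applies, and we obtain
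\[
b_wY^iH^{2D-i}\sim b_wY^{i+1}H^{2D-i-1}w^{D^2}.
\]
Consequently
\[
p_j\sim b_w\tau_jH^{2D}\sim b_w\tau_jY^DH^Dw^{D^3}\sim q_jw^{D^3}.
\]
The short rules of $M$ are rules of $M'$, so (1) follows.

(2) It is enough to examine the portion of the derivation from an old configuration to the next term whose state belongs to $M$. If its first step is a short rule of $M$, there is nothing to prove. Otherwise it enters the states of some $w$ by a rule \eqref{call}, with index $j$ say. It then uses only the rules \eqref{long} and \eqref{work} for this $w$, and it leaves by a rule \eqref{call}, with index $j'$ say.

Write the expansion of an intermediate configuration as $b_wh^\alpha x^\beta y^\gamma\nu$, where $\nu$ is a word in the letters of $M$. The rules \eqref{exp} preserve the three quantities
\begin{equation}\label{inv}
\alpha+\beta+\gamma,\qquad \alpha \bmod N,\qquad
\mu:=\nu\,w^{-D\lfloor\beta/N\rfloor-D^2\lfloor\gamma/N\rfloor},
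\end{equation}
the last of which is a Laurent monomial. At entry the first two equal $2ND+N-1$ and $j$.

Just before the exit, the configuration is $a_w\tau_{j'}\nu'$ or $c_w\tau_{j'}\nu'$ for some word $\nu'$. The expansions of $a_w\tau_{j'}$ and $c_w\tau_{j'}$ already have degree $2ND+N-1$ in $h,x,y$. Hence $\nu'$ involves none of these letters, and the configuration after the exit is old. The second invariant now gives $j'=j$.

For a word $\nu$ in the letters of $M$, the third invariant equals $\nu$ on $a_w\tau_j\nu$ and $\nu w^{-D^3}$ on $c_w\tau_j\nu$. Each end of our portion is therefore one of
\[
p_j\mu,\qquad q_j\mu w^{D^3}.
\]
If the ends differ, then both occur, so $\mu$ is a word. In that case the ends differ by one application of the $j$th long rule of $M$.
\end{proof}

We also need to keep track of conservation laws. Order a partition of the letters into blocks. A \emph{layering} is a set $L$ of configurations, with negative exponents allowed, defined by one equation for each block. The equation prescribes the degree in that block as a function of the state and of the exponents in the earlier blocks. For a machine of scale $D$, call $L$ \emph{compatible} if
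\[
p\mu\in L\iff q\mu w^D\in L
\]
for every long rule $p\lr qw^D$ and every Laurent monomial $\mu$.

\begin{lem}\label{layer}
If the class of a configuration of $M$ lies in a compatible layering, then so does its class in $M'$.
\end{lem}

\begin{proof}
Let $L$ be the given layering. Place the block $\{h,x,y\}$ before the old blocks, and define $L'$ as follows.
\begin{itemize}
\item For a state of $M$, require that the degree in $h,x,y$ be zero and that the remaining part of the configuration lie in $L$.
\item For $b_wh^\alpha x^\beta y^\gamma\nu$, require that $\alpha+\beta+\gamma=2ND+N-1$ and $p_j\mu\in L$. Here $j=\alpha\bmod N$ and $\mu$ is given by \eqref{inv}; we put $p_j=p_0$ when $j\ge\ell$.
\item For the other states of $w$, require that the expansion lie in $L'$.
\end{itemize}
The conditions on the old blocks are translates of those defining $L$. The old state and the translation used depend only on the current state and the exponents of $h,x,y$. Thus $L'$ is a layering, and the last clause makes it compatible.

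By Lemma \ref{sim}, a configuration in the class whose state belongs to $M$ lies in $L$, and so in $L'$. Any other configuration in the class is reached, with the invariants \eqref{inv} unchanged, from $p_j\mu\in L$ or from $q_j\mu w_j^{D^3}\in L$. In both cases $p_j\mu\in L$, since $L$ is compatible. So this configuration also lies in $L'$.
\end{proof}

\section{A Family of Examples From Repeated Cubing}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $N=20m$. Let $M_0$ have one letter $z$, three states $p_0,p_1,q$, and the two long rules
\[
p_0\lr qz^{d^{3^m}},\qquad p_1\lr qz^{d^{3^m}} .
\]
The class of $p_0$ is $\{p_0,p_1,qz^{d^{3^m}}\}$, which is itself a compatible layering. Every derivation from $p_0$ to $p_1$ passes through its third member.

Define $M_{i+1}=M_i'$ for $0\le i<m$. Then $M_i$ has scale $d^{3^{m-i}}$, has $3i+1$ letters, and has a vocabulary of size $4i+1$. For $i\ge1$ it has $5(4i-3)\le N$ long rules, so each step is permitted. The machine $M_m$ has
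\[
3+6\sum_{i=0}^{m-1}(4i+1)\le12m^2
\]
states and $O(m^2)$ rules. The words in these rules have degree at most $2Nd=40md$. Repeated use of Lemmas \ref{sim} and \ref{layer} gives the following properties of $M_m$:
\begin{enumerate}
\item[(i)] $p_0\sim p_1$, and every derivation between them passes through $qz^{d^{3^m}}$;
\item[(ii)] if $p_0\mu$ or $p_1\mu$ is equivalent to $p_0$, then $\mu=1$;
\item[(iii)] the class of $p_0$ lies in a layering.
\end{enumerate}

For (a), replace the states by distinct monomials of degree $12m^2$ in two new letters. Let $u,v$ be the monomials that replace $p_0,p_1$. Every rule preserves the degree in the new letters, and distinct monomials of equal degree do not divide one another. Hence the derivations starting at $u$ are exactly the derivations of $M_m$ starting at $p_0$. The height bound follows from (i). By (iii), the class of $u$ is layered, with the two new letters as its first block.

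For (b), we first subdivide the rules. Write a rule of $M_m$ as
\[
p\,u_1\cdots u_e\lr q'\,v_1\cdots v_e,\qquad e=40m,
\]
where every factor has degree at most $d$ and may equal $1$. Replace it by the rules
\[
\pi_{i-1}u_i\lr\pi_i,\qquad \sigma_{i-1}v_i\lr\sigma_i\qquad(1\le i\le e).
\]
Here $\pi_0=p$, $\sigma_0=q'$ and $\pi_e=\sigma_e$, and the states with positive index are new states used for this rule only.

A passage through these new states either returns to the configuration at which it began or applies the original rule once. Thus (i) and (ii) persist. So does (iii): we extend the layering by regarding $\pi_i$ as an abbreviation of $pu_1\cdots u_i$, and $\sigma_i$, for $i<e$, as an abbreviation of $q'v_1\cdots v_i$.

There are now $O(m^3)$ states. Replace them, as in (a), by distinct monomials of degree six in $O(\sqrt m)$ new letters. The resulting rules have degree at most $d+6$.
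\end{proof}

In both systems, property (ii) and the conservation of the degree in the state letters give
\begin{equation}\label{anti}
\mu u\not\sim u\quad\text{and}\quad \mu v\not\sim u\qquad\text{for every word }\mu\ne1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $C$ be the class of $u$, let $B_1,\dots,B_s$ be the blocks, and put $b_i=|B_i|$. Let $C_i$ be the set of restrictions of words of $C$ to the first $i$ blocks. Put $\rho_i=|C_i|$, so that $\rho_0=1$.

Suppose that $\rho_{i-1}$ is finite. Restricting the steps of derivations makes $C_{i-1}$ a connected graph. The degree in $B_i$ is a function on its vertices. This function is at most $k$ at the restriction of $u$, and it changes by at most $k$ along an edge. It is therefore at most $k\rho_{i-1}$ everywhere.

Once the degree in $B_i$ is known, any $b_i-1$ of the exponents in $B_i$ determine the last. Hence $\rho_i\le\rho_{i-1}(k\rho_{i-1}+1)^{b_i-1}$, and so
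\[
(k+1)\rho_i\le\bigl((k+1)\rho_{i-1}\bigr)^{b_i}.
\]
It follows that $(k+1)|C|\le(k+1)^{b_1\cdots b_s}$. Every positive integer $b$ satisfies $b\le3^{b/3}$, so $b_1\cdots b_s\le3^{n/3}$. Finally, every word of $C$ is reached from $u$ in fewer than $|C|$ steps, and so has degree at most $k|C|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take either system from Theorem \ref{main}(1), and let $k$ bound the degrees of its rules and of $u,v$. Put $f_i=u_i-v_i$ for each rule $u_i\lr v_i$, and put $f=u-v$. Homogenize these binomials with one new variable $x_0$, and let $J$ be the ideal generated by the $f_i^h$ and $f^h$. The syzygies of this list, which need not be minimal, are generated in degrees at most $E=\max\{k,t_1(J)\}$.

Since $u\sim v$, some $x_0^af^h$ lies in the ideal of the $f_i^h$. Consequently, in one of the generating syzygies the coefficient of $f^h$ is nonzero at the point where $x_0=1$ and all other variables vanish. Setting $x_0=1$ in this syzygy gives
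\[
gf=\sum_i g_if_i,\qquad g(0)\ne0,\qquad \deg(g_if_i)\le E .
\]

Let $\phi$ be the linear functional on polynomials that equals $1$ on the words joined to $u$ by a derivation of height at most $E$, and $0$ on all other words. It vanishes on every monomial multiple of an $f_i$ of degree at most $E$, so $\phi(gf)=0$. On the other hand, \eqref{anti} gives
\[
\phi(gf)=g(0)\bigl(1-\phi(v)\bigr).
\]
Thus $\phi(v)=1$, and $E\ge d^{3^m}$ by Theorem \ref{main}. Whenever $d^{3^m}>k$, we conclude that $t_1(J)\ge d^{3^m}$.

For the first assertion, use (b) with $d=k-6$ and $m=n/3-O(\sqrt n)$, adding unused variables if necessary. For the second, use (a) with $d=\lfloor(k-12m^2)/(40m)\rfloor$.
\end{proof}

The syzygies of a Gr\"obner basis are generated by its $S$-pairs. Every homogeneous Gr\"obner basis of $J$, in any coordinates and for any term order, therefore has an element of degree at least $t_1(J)/2$.

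\section{Further Considerations}

The main question left open is whether the hypothesis of a layered class can be dropped. Do equivalent words of degree at most $k$, in any system on $n$ letters with rules of degree at most $k$, have a derivation of height at most $k^{3^{n/3+o(n)}}$? We have no proof. The counting argument in \S3 breaks down when the degree in a block can grow at the expense of letters in later blocks. Theorem \ref{main}(2) shows that any improvement of the rate must come from classes that are not layered.

Our ideals reveal high regularity at the first syzygy. It would be interesting to know how much of the rate survives for binomial ideals when, as in \cite{U}, the resolution must remain linear for a prescribed number of steps.

\begin{thebibliography}{9}

\bibitem{BM} D.~Bayer and D.~Mumford, \emph{What can be computed in algebraic geometry?}, in Computational algebraic geometry and commutative algebra, 1--48, Cambridge Univ. Press (1993).

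\bibitem{BS} D.~Bayer and M.~Stillman, \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{C} G.~Caviglia, \emph{Koszul algebras, Castelnuovo--Mumford regularity and generic initial ideals}, Ph.D. thesis, University of Kansas (2004).

\bibitem{CS} G.~Caviglia and E.~Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005), 1365--1373.

\bibitem{CF} M.~Chardin and A.~L. Fall, \emph{Sur la r\'egularit\'e de Castelnuovo--Mumford des id\'eaux, en dimension 2}, C. R. Math. Acad. Sci. Paris \textbf{341} (2005), 233--238.

\bibitem{L} R.~Lipton, \emph{The reachability problem requires exponential space}, Research Report 62, Yale University (1976).

\bibitem{MM} E.~Mayr and A.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

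\bibitem{U} B.~Ullery, \emph{Designer ideals with high Castelnuovo--Mumford regularity}, arXiv:1305.5966.

\bibitem{Y} C.-K. Yap, \emph{A new lower bound construction for commutative Thue systems with applications}, J. Symbolic Comput. \textbf{12} (1991), 1--27.

\end{thebibliography}

\end{document}
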